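\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nm}{\mathcal N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}

\title{Unconditional Chebyshev biases by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiorilli and Jouve found prime ideal races in which one conjugacy class
eventually stays ahead of another. We give a short proof of their theorem by
counting one set of prime ideals in two ways. The primes of degree one produce
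a tie, those of degree two decide the race, and the others are negligible. The
argument needs only the basic properties of Frobenius elements and one
application of the Chebotarev density theorem, without error term. It dispenses
with the induction property of Artin $L$-functions, character theory, M\"obius
inversion and summation by parts. The same count gives an explicit race in
which the lead at $x$ is exactly the number of primes $p\leq x^{1/2}$ congruent
to $13$ or $17$ modulo $20$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The study of prime number races goes back to Chebyshev~\cite{Ch}, who claimed
in 1853 that the primes favor the class $3$ modulo $4$ over the class $1$.
Rubinstein and Sarnak~\cite{RS} measured such preferences by logarithmic
densities, assuming the Riemann hypothesis for Dirichlet $L$-functions and a
linear independence property of their zeros. Ng~\cite{Ng} carried this
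conditional theory over to a Galois extension $L/K$ of number fields. There the
competitors are the conjugacy classes $C$ of $G=\Gal(L/K)$, and one counts
\[
\pi(x;L/K,C):=\#\{\fp \text{ prime of $K$, unramified in $L$}\colon
\Nm\fp\leq x,\ {\rm Frob}_\fp=C\},
\]
where $\Nm$ is the absolute norm. The class $C_1$ leads the class $C_2$ on the
set
\[
P_{L/K;C_1,C_2}:=\{x\geq 1\colon |C_2|\pi(x;L/K,C_1)>|C_1|\pi(x;L/K,C_2)\}.
\]

Fiorilli and Jouve~\cite{FJ} discovered that some of these races can be settled
unconditionally, and the purpose of this note is to give a simpler proof of
their result. From now on $L/\Q$ is Galois with group $G^+$, and implied
constants may depend on $L$. We write $C^+$ for the conjugacy class of $G^+$
containing $C$, and $r_H(g)$ for the number of square roots of $g$ in a group
$H$.

\begin{theorem}[{\cite[Theorem 1.1]{FJ}}]\label{thm:main}
Let $L/K$ be an extension of number fields with $L/\Q$ Galois, let $C_1,C_2$ be
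conjugacy classes of $G=\Gal(L/K)$, and pick $g_1\in C_1$, $g_2\in C_2$. If
$C_1^+=C_2^+$ and $r_G(g_1)<r_G(g_2)$, then
\[
|C_2|\pi(x;L/K,C_1)>|C_1|\pi(x;L/K,C_2)
\]
for every sufficiently large $x$. Consequently $P_{L/K;C_1,C_2}$ has natural
and logarithmic density~$1$.
\end{theorem}

The proof in~\cite{FJ} passes from $\pi$ to the weighted count $\theta$ by
summation by parts, and from $\theta$ to the prime power count $\psi$ by
M\"obius inversion. It then moves $\psi$ from $K$ to $\Q$ using the invariance
of Artin $L$-functions under induction, and shows by Frobenius reciprocity that
the induced class function vanishes. The Chebotarev density theorem evaluates
the remaining term, which comes from squares of primes. The only other proofs
known to us are those of Hayani's generalizations
(\cite[Proposition 2.2]{H1} and~\cite[Proposition 2.2]{H2}), and they take the
same route.

Of these five ingredients we keep only the last. For a subfield $F$ of $L$ and
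an element $h$ of $H=\Gal(L/F)$ with conjugacy class $D\subset H$, put
\[
\pi_F(x,h):=\frac{|H|}{|D|}\,\pi(x;L/F,D).
\]
The form of Chebotarev's theorem that we need (see for instance~\cite{LO})
states that for each $\sigma\in G^+$,
\begin{equation}\label{eq:cheb}
\pi_\Q(y,\sigma)\sim \frac{y}{\log y}\qquad (y\to\infty).
\end{equation}
The other four ingredients are replaced by the following elementary identity.

\begin{proposition}\label{prop:count}
For $\sigma\in G^+$, let $f(\sigma)$ be the least integer $f\geq 1$ such that
$\sigma^f\in G$. Then for all $g\in G$ and $x\geq 1$,
\begin{equation}\label{eq:count}
\pi_K(x,g)=\sum_{\substack{\sigma\in G^+\\ \sigma^{f(\sigma)}=g}}
\frac{\pi_\Q(x^{1/f(\sigma)},\sigma)}{f(\sigma)}+O(1).
\end{equation}
The term $O(1)$ is exactly the contribution to $\pi_K(x,g)$ of the primes of
$K$ that divide the discriminant $d_L$ of $L$.
\end{proposition}

\begin{remark*}
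The idea of comparing two base fields by counting the primes of $L$ with a
given Frobenius element is classical. It is the idea behind the reduction of
Chebotarev's theorem to the cyclic case by Deuring~\cite{De} and
MacCluer~\cite{Mc}, in which primes of degree greater than one are discarded.
The splitting law~\eqref{eq:split} below is classical too, and it underlies
Artin's induction formula. Hayani uses it in a direct count in the proof
of~\cite[Corollary 2.3]{H1}, for $G$ normal in $G^+$, where the race is tied.
Our observation is that such a count proves Theorem~\ref{thm:main} at once if
the primes of degree two are kept.
\end{remark*}

Since the error term in~\eqref{eq:count} is known exactly, some races can be
described for all $x$.

\begin{corollary}\label{cor:example}
Let $\alpha\in\mathbb C$ satisfy $\alpha^4=2+i$, and put
$L=\Q(\alpha,\overline\alpha)$ and $K=\Q(\alpha^2)$. Then $L/K$ is abelian, it
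has automorphisms
$g_1\colon(\alpha,\overline\alpha)\mapsto(-\alpha,\overline\alpha)$ and
$g_2\colon(\alpha,\overline\alpha)\mapsto(\alpha,-\overline\alpha)$, and for
all $x\geq 1$,
\[
\pi(x;L/K,\{g_1\})-\pi(x;L/K,\{g_2\})
=\#\{p\leq x^{\frac12}\colon p\equiv 13\text{ or }17 \bmod 20\}.
\]
\end{corollary}

We prove Proposition~\ref{prop:count} in Section~\ref{sec:galois} and deduce
Theorem~\ref{thm:main} in Section~\ref{sec:proof}. Section~\ref{sec:example},
which is not needed for the theorem, contains the proof of
Corollary~\ref{cor:example}.

\section{Galois theoretical results}\label{sec:galois}

We recall the basic properties of Frobenius elements
(see~\cite[Chapter 4]{Ma}). Let $F\subset L$ and $H=\Gal(L/F)$. The group $H$
acts transitively on the primes of $L$ above a given prime of $F$. If such a
prime $\fP$ is unramified over $F$, its Frobenius element $(\fP,L/F)$ is the
unique element of $H$ that acts on $\mathcal O_L/\fP$ as
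$a\mapsto a^{\Nm(\fP\cap F)}$. It generates the stabilizer of $\fP$ in $H$, its
order is the residue degree of $\fP$ over $F$, and
$(\tau\fP,L/F)=\tau(\fP,L/F)\tau^{-1}$ for $\tau\in H$.

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $F$ and $H$ be as above, and let $h\in H$ have conjugacy class $D$. Above
each prime counted by $\pi(y;L/F,D)$ there are $|H|/\ord(h)$ primes of $L$, and
the elements of $D$ occur equally often as their Frobenius elements. Hence
\begin{equation}\label{eq:upstairs}
\#\{\fP\text{ unramified over }F\colon (\fP,L/F)=h,\ \Nm(\fP\cap F)\leq y\}
=\frac{\pi_F(y,h)}{\ord(h)}.
\end{equation}

Now let $\fP\nmid d_L$ lie above the rational prime $p$, and put
$\sigma=(\fP,L/\Q)$. The stabilizer of $\fP$ in $G$ is
$\langle\sigma\rangle\cap G=\langle\sigma^{f(\sigma)}\rangle$, which has index
$f(\sigma)$ in $\langle\sigma\rangle$. As residue degrees multiply in towers,
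$\fP\cap K$ has degree $f(\sigma)$ over $\Q$. Therefore
\begin{equation}\label{eq:split}
\Nm(\fP\cap K)=p^{f(\sigma)}\qquad\text{and}\qquad
(\fP,L/K)=\sigma^{f(\sigma)}.
\end{equation}

We count in two ways the primes $\fP\nmid d_L$ such that $(\fP,L/K)=g$ and
$\Nm(\fP\cap K)\leq x$. By~\eqref{eq:upstairs} with $F=K$, their number is
$\pi_K(x,g)/\ord(g)$, less the contribution of the primes dividing $d_L$.
By~\eqref{eq:split}, they are also the primes $\fP\nmid d_L$ for which
$\sigma^{f(\sigma)}=g$ and $p\leq x^{1/f(\sigma)}$. So by~\eqref{eq:upstairs}
with $F=\Q$, their number is
\[
\sum_{\substack{\sigma\in G^+\\ \sigma^{f(\sigma)}=g}}
\frac{\pi_\Q(x^{1/f(\sigma)},\sigma)}{\ord(\sigma)}.
\]
In each term $\ord(\sigma)=f(\sigma)\ord(g)$, and multiplying both counts by
$\ord(g)$ gives~\eqref{eq:count}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
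Let $g\in G$, and sort the terms of~\eqref{eq:count} by the value of
$f(\sigma)$. The only term with $f(\sigma)=1$ is $\sigma=g$. The terms with
$f(\sigma)=2$ are indexed by the square roots of $g$ in $G^+\setminus G$. There
are $r_{G^+}(g)-r_G(g)$ of these, and by~\eqref{eq:cheb} each contributes
$\frac12\pi_\Q(x^{1/2},\sigma)\sim x^{1/2}/\log x$. The remaining terms are
trivially $O(x^{1/3})$. Thus
\[
\pi_K(x,g)=\pi_\Q(x,g)+\big(r_{G^+}(g)-r_G(g)+o(1)\big)
\frac{x^{\frac12}}{\log x}.
\]
Both $\pi_\Q(x,g)$ and $r_{G^+}(g)$ depend only on the conjugacy class of $g$
in $G^+$. Since $C_1^+=C_2^+$, they cancel when we subtract the case $g=g_2$
from the case $g=g_1$:
\[
\frac{|G|}{|C_1|}\pi(x;L/K,C_1)-\frac{|G|}{|C_2|}\pi(x;L/K,C_2)
=\big(r_G(g_2)-r_G(g_1)+o(1)\big)\frac{x^{\frac12}}{\log x}.
\]
The right hand side is positive for large $x$. The complement of
$P_{L/K;C_1,C_2}$ in $[1,\infty)$ is therefore bounded, and both densities
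equal $1$.
\end{proof}

\begin{remark*}
The proof shows which primes make up the lead. The elements $g_1$ and $g_2$
have equally many square roots in $G^+$. The one with fewer square roots inside
$G$ has more outside $G$, and so it receives more primes of norm $p^2$.
\end{remark*}

\section{A numerical example}\label{sec:example}

The pair of groups in Corollary~\ref{cor:example} is the one used for the
computations in~\cite[\S4]{FJ}. Its realization by radicals is a special case
of a construction of Hayani~\cite[Theorem 1.8]{H1}.

\begin{proof}[Proof of Corollary~\ref{cor:example}]
Both $K$ and $L$ contain $i=\alpha^4-2$, and $L$ is the splitting field of
$X^8-4X^4+5$ over $\Q$. Since $2+i$ and $2-i$ are non-associate Gaussian
primes, Kummer theory identifies $A:=\Gal(L/\Q(i))$ with $(\Z/4\Z)^2$, where
$(a,b)$ sends $\alpha$ to $i^a\alpha$ and $\overline\alpha$ to
$i^{-b}\overline\alpha$. Conjugating by complex conjugation, and hence by any
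element of $G^+\setminus A$, exchanges $(a,b)$ and $(b,a)$. We have
\[
|G^+|=32,\qquad G=\{(a,b)\colon a\text{ even}\},\qquad |G|=8,\qquad
g_1=(2,0),\qquad g_2=(0,2).
\]

We first check that the term $O(1)$ in~\eqref{eq:count} vanishes. Only $2$ and
$5$ ramify in $L$. The polynomials $X^4-(2+i)$, $X^4-(2-i)$ and
$(X+1)^4-(2+i)$ have roots in $L$, and they are Eisenstein at $2+i$, $2-i$ and
$1+i$ respectively. Each Gaussian prime dividing $10$ thus has ramification
index at least $4$ in $L/\Q(i)$. As $[K:\Q(i)]=2$, every prime of $K$ dividing
$d_L$ ramifies in $L$, and so contributes nothing to $\pi_K(x,g)$.

Next we list the terms of~\eqref{eq:count} for $g=g_1$ and $g=g_2$. An element
$\sigma\notin A$ commutes with neither $g_1$ nor $g_2$, so neither is a power
of $\sigma$. If $\sigma=(a,b)\in A\setminus G$, then $f(\sigma)=2$ and
$\sigma^2=(2,2b)$. This is never $g_2$, and it is $g_1$ for the four elements
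with $a$ odd and $b$ even. Their conjugacy classes in $G^+$ have size $2$ and
partition the set $S:=\{(a,b)\colon a+b\text{ odd}\}$. The terms with
$f(\sigma)=1$ cancel, and we are left with
\[
8\big(\pi(x;L/K,\{g_1\})-\pi(x;L/K,\{g_2\})\big)
=\frac12\cdot\frac{32}{2}\cdot
\#\{p\leq x^{\frac12}\colon p\nmid 10,\ {\rm Frob}_p\subset S\}.
\]
Finally, $(a,b)$ multiplies $\sqrt5=(\alpha\overline\alpha)^2$ by
$(-1)^{a+b}$, so $S$ consists of the automorphisms that fix $i$ and move
$\sqrt5$. Hence ${\rm Frob}_p\subset S$ if and only if $p\equiv1\bmod4$ and
$p\equiv\pm2\bmod5$, that is, $p\equiv13$ or $17\bmod20$.
\end{proof}

This race is therefore tied for $x<169$. From $x=169$ on, $g_1$ is ahead, and
its lead never shrinks: it goes up by one at
$x=13^2,17^2,37^2,53^2,73^2,97^2,\dots$ and is constant in between. The lead is
asymptotic to $\frac12x^{1/2}/\log x$, in agreement with the limit $\frac12$
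displayed in~\cite[\S4]{FJ}.

\begin{thebibliography}{MM}

\bibitem[Ch]{Ch} P.~L. Chebyshev,
\emph{Lettre de M. le professeur Tch\'ebychev \`a M. Fuss sur un nouveau
th\'eor\`eme relatif aux nombres premiers contenus dans les formes $4n+1$ et
$4n+3$}, Bull. Classe Phys. Acad. Imp. Sci. St. P\'etersbourg \textbf{11}
(1853), 208.

\bibitem[De]{De} M.~Deuring,
\emph{\"Uber den Tschebotareffschen Dichtigkeitssatz},
Math. Ann. \textbf{110} (1935), 414--415.

\bibitem[FJ]{FJ} D.~Fiorilli and F.~Jouve,
\emph{Unconditional Chebyshev biases in number fields},
J. \'Ec. polytech. Math. \textbf{9} (2022), 671--679; arXiv:2012.12245.

\bibitem[H1]{H1} M.~Hayani,
\emph{On the influence of the Galois group structure on the Chebyshev bias in
number fields}, arXiv:2404.06804 (2024). Statement numbers refer to the arXiv
version.

\bibitem[H2]{H2} M.~Hayani,
\emph{On the role of higher roots in prime ideal races},
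arXiv:2607.23150 (2026).

\bibitem[LO]{LO} J.~C. Lagarias and A.~M. Odlyzko,
\emph{Effective versions of the Chebotarev density theorem},
in Algebraic Number Fields (A.~Fr\"ohlich, ed.), Academic Press, 1977,
409--464.

\bibitem[Mc]{Mc} C.~R. MacCluer,
\emph{A reduction of the \v{C}ebotarev density theorem to the cyclic case},
Acta Arith. \textbf{15} (1968), 45--47.

\bibitem[Ma]{Ma} D.~A. Marcus,
\emph{Number Fields}, Universitext, Springer, 1977.

\bibitem[Ng]{Ng} N.~Ng,
\emph{Limiting distributions and zeros of Artin $L$-functions},
Ph.D. thesis, University of British Columbia, 2000.

\bibitem[RS]{RS} M.~Rubinstein and P.~Sarnak,
\emph{Chebyshev's bias}, Experiment. Math. \textbf{3} (1994), 173--197.

\end{thebibliography}

\end{document}
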